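\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bK{\mathbb K}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
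\newcommand\cT{\mathcal T}
\DeclareMathOperator{\tr}{tr}

\title{Singular Banach bundles and the theorems of John and Kwapie\'n}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a continuous Banach bundle over a metrizable space $X$ can be from a Hilbert bundle. We show that (a) for any bounded fiber-dimension function, the worst possible distortion is, within a factor of 2, the largest sum of square roots of successive dimension jumps; in particular John's bound $\sqrt n$ becomes $n$ for bundles of rank at most $n$, and this order is optimal; (b) all countably generated bundles over $X$ with uniformly Hilbertian fibers are unitarizable if and only if some finite Cantor--Bendixson derivative of $X$ is empty; and (c) there is a bundle over $[0,1]$, with all fibers $(1+\varepsilon)$-isomorphic to $\ell^2$, that is not isomorphic to a Hilbert bundle over any subinterval. Kwapie\'n's characterization of Hilbert spaces therefore does not extend to bundles.
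\end{abstract}

\noindent{\em Key words: Banach bundle; Hilbert module; Banach--Mazur distance; John ellipsoid; 2-summing operator; Cantor--Bendixson derivative; continuous selection; branched cover}

\tableofcontents

\section*{Introduction}

This paper asks when, and at what cost, the norms of a Banach bundle can be replaced by Hilbert norms. Bundles $\cE\to X$ are real or complex and always continuous, in the sense of \cite[\S II.13.4]{fd}; these are the (F) bundles of \cite{c1}. We use the following terms.
\begin{itemize}
\item The {\it rank function} of $\cE$ is $\rho(x):=\dim\cE_x$. The bundle is {\it homogeneous} if $\rho$ is finite and constant, and {\it subhomogeneous} if $\rho$ is bounded.
\item $\cE$ is {\it countably generated} if it has a sequence of continuous sections whose values span a dense subspace of every fiber.
\item A {\it Hilbert renorming of distortion $\le D$} is a continuous function $q:\cE\to\bR$ which is the square of a Hilbert norm on each fiber and satisfies
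\[
D^{-1}\|v\|^2\le q(v)\le D\|v\|^2,\qquad v\in\cE.
\]
It makes the bounded sections into a Hilbert $C_b(X)$-module, $D$-isomorphic to the original Banach module.
\item $D(\cE)$ is the infimum of all such $D$, and $\cE$ is {\it unitarizable} if $D(\cE)<\infty$. This is the bounded unitarizability of \cite{c1}.
\item A Banach space is {\it $d$-Hilbertian} if, as a bundle over a point, it has a Hilbert renorming of distortion $\le d$.
\end{itemize}

Over a point there are two classical theorems. By John \cite{john}, an $n$-dimensional space is $\sqrt n$-Hilbertian. By Kwapie\'n \cite{kw}, a space is $d$-Hilbertian for some $d$ exactly when it has type 2 and cotype 2, with $d$ controlled by the two constants.

The bundle problem arose in the theory of non-commutative branched covers \cite{pt,bg}, where a finite-index expectation provides a Hilbert renorming of a $C^*$ bundle. The following is known.
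\begin{itemize}
\item Answering a question of Gogi\'c \cite[Problem 4.7]{gog}, Chirvasitu \cite[Theorem B]{c1} proved that $D(\cE)\le\sqrt n$ for homogeneous bundles of rank $n$ over locally paracompact spaces.
\item Subhomogeneous bundles over compact metrizable spaces are unitarizable: see \cite[Theorem A]{c1} for $C^*$ bundles and \cite[Theorem 1.1]{c3} in general. The latter proof loses a dimension-dependent factor at each step of a recursion, and no bound is stated.
\item Metrizability cannot be omitted from those results \cite{c2,c3}.
\end{itemize}
This leaves the bundle versions of both classical theorems undecided.

\begin{question}\label{qu}
Let $\cE$ be a Banach bundle over a metrizable space.
\begin{enumerate}[(1)]
\item If $\cE$ is subhomogeneous, how large can $D(\cE)$ be?
\item If $\cE$ is countably generated and all its fibers are $d$-Hilbertian for a single $d$, is $\cE$ unitarizable?
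\end{enumerate}
\end{question}

We have not seen (2) stated in print. It is the form Gogi\'c's question takes once the bound on dimensions is dropped, since its hypothesis is plainly necessary. It asks whether fiberwise type 2 and cotype 2 inequalities characterize Hilbert modules up to isomorphism.

The answer to (1) depends on how the dimension jumps. A {\it chain} is a sequence of integers $c=(n_1<\dots<n_k)$ with $n_1\ge1$. Its {\it jumps} are $m_j:=n_j-n_{j-1}$, where $n_0:=0$. For a bounded function $\rho:X\to\bZ_{\ge0}$ put
\[
X_{(n_1)}:=\rho^{-1}(n_1),\qquad X_{(n_1,\dots,n_k)}:=\rho^{-1}(n_1)\cap\overline{X_{(n_2,\dots,n_k)}}.
\]
We say that $c$ {\it occurs} in $\rho$ if $X_c\ne\emptyset$. This means that some fiber of dimension $n_1$ is a limit of fibers of dimension $n_2$, which are limits of fibers of dimension $n_3$, and so on. Set
\[
\ell(\rho):=\max\Big\{\sum_{j=1}^k\sqrt{m_j}\ :\ c\text{ occurs in }\rho\Big\}.
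\]

\begin{theoremN}\label{thA}
Let $X$ be metrizable and let $\rho:X\to\bZ_{\ge0}$ be bounded, lower semicontinuous and not identically zero. Then
\[
\tfrac12\,\ell(\rho)\ \le\ \sup\{D(\cE):\cE\to X\text{ has rank function }\rho\}\ \le\ \ell(\rho).
\]
In particular $D(\cE)\le n$ whenever all fibers have dimension $\le n$, and over $[0,1]$ there are such bundles with $D(\cE)\ge n/2$.
\end{theoremN}

For constant $\rho=n$ the upper bound is the $\sqrt n$ of \cite{c1}. Linear growth occurs already for classical branched covers (Example \ref{ex:cover}).

The answer to (2) depends on the base. Let $X^{(j)}$ be the $j$-th Cantor--Bendixson derivative of $X$. The {\it height} $h(X)$ is the least integer $h$ with $X^{(h)}=\emptyset$, or $\infty$ if there is none.

\begin{theoremN}\label{thB}
For a metrizable space $X$ and any $d>1$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every countably generated bundle over $X$ with $d$-Hilbertian fibers is unitarizable.
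\item $h(X)<\infty$.
\end{enumerate}
Over $[0,1]$ there is a countably generated bundle, with all fibers $d$-isomorphic to $\ell^2$, which is not unitarizable over any non-empty open set.
\end{theoremN}

Near a singular point a small fiber sits almost isometrically inside larger ones, possibly in several ways at once. An inner product on the small fiber must extend to all of them; the same mechanism drives the counterexamples of \cite[\S2]{c1}. One therefore has to extend inner products along a sequence of normed spaces without knowing its later members. The upper bound in Theorem \ref{thA} comes from a relative form of John's theorem (Proposition \ref{pr:john}), in which the losses from successive extensions add instead of multiplying. We pass from spaces to bundles by Michael's selection theorem, as in \cite{c1,c3}. The lower bounds come from finite trees of normed spaces.

There are analogues in other subjects. The non-linear version of the extension problem is the online embedding of finite metric spaces \cite{imsz,nr,bft}, and the averaging in Proposition \ref{pr:tree} is akin to the parallelogram argument of \cite{nr}. The quantity $\ell(\rho)$ resembles the oscillation indices of \cite{kl}. Finite height also governs the complementation of separable $C(K)$ spaces \cite{amir}. We use none of these results.

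\section{Distortion and dimension jumps}\label{se:john}

Base spaces are from now on non-empty and metrizable, and the ground field $\bK$ is $\bR$ or $\bC$. A {\it form} is a positive semidefinite Hermitian form, and we write $q(v)$ for $q(v,v)$.

Every element of a bundle over such a base lies on a global continuous section \cite[Theorem 3.2]{gierz}. A finite-dimensional subspace $V\le\cE_x$ therefore has a {\it spread}: a family of linear maps $\varphi_y:V\to\cE_y$, $y\in X$, such that $\varphi_x$ is the inclusion and each section $y\mapsto\varphi_yv$ is continuous. As $y\to x$, the seminorms $\|\varphi_y(\cdot)\|$ are equicontinuous and converge pointwise to the norm of $V$. They thus converge uniformly on its unit sphere, so for each $\lambda>1$ and all $y$ near $x$,
\begin{equation}\label{eq:spread}
\lambda^{-1}\|v\|^2\le\|\varphi_yv\|^2\le\lambda\|v\|^2,\qquad v\in V.
\end{equation}
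In particular rank functions are lower semicontinuous.

The precise version of Theorem \ref{thA} is as follows.

\begin{theorem}\label{th:john}
Let $\rho:X\to\bZ_{\ge0}$ be bounded, lower semicontinuous and not identically zero.
\begin{enumerate}[(1)]
\item Every bundle with rank function $\rho$ has $D(\cE)\le\ell(\rho)$.
\item For every chain occurring in $\rho$, with jumps $m_1,\dots,m_k$, there is a bundle with rank function $\rho$ and
\[
D(\cE)\ge\sum_{j=1}^k\frac{m_j}{m_j+1}\sqrt{m_j}.
\]
\end{enumerate}
\end{theorem}

The two bounds are asymptotically equal when the jumps are large. For a fixed base we obtain:

\begin{corollary}\label{cor:base}
Let $n\ge1$ and $k:=\min(n,h(X))$. The supremum of $D(\cE)$ over bundles of rank $\le n$ on $X$ lies between $\frac13\sqrt{nk}$ and $\sqrt{nk}$. If $k=n$, some such bundle has $D(\cE)\ge n/2$.
\end{corollary}

For the upper bound we need a class of inner products that is stable under extension.

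\begin{definition}\label{def:K}
For a finite-dimensional normed space $E$, let $\cP(E)$ be the convex hull of the forms $|f|^2$, where $f\in E^*$ and $\|f\|\le1$. For $s\ge0$, let $\cK_s(E)$ be the set of forms $q$ on $E$ such that
\[
\|\cdot\|^2\le s\,q\qquad\text{and}\qquad q\le s\,Q\ \text{ for some }Q\in\cP(E).
\]
\end{definition}

The sets $\cP(E)$ and $\cK_s(E)$ are compact and convex, and $\cK_s(E)$ increases with $s$. Each $q\in\cK_s(E)$ has distortion $\le s$, because $Q\le\|\cdot\|^2$.

\begin{proposition}\label{pr:john}
Let $E$ be a subspace of codimension $m$ in a finite-dimensional normed space $F$. Every $q\in\cK_s(E)$ extends to a form in $\cK_{s+\sqrt m}(F)$.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Choose $Q\in\cP(E)$ with $q\le sQ$. By Hahn--Banach it extends to an element of $\cP(F)$, also denoted by $Q$. Fix bases of $E$ and $F$, and for $W\in\cP(F)$ set
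\[
R_W:=sQ+\sqrt m\,W,\qquad \Phi(W):=\frac{\det R_W}{\det(R_W|_E)},
\]
with denominator 1 if $E=0$. Since $R_W|_E\ge q$ is positive definite, $\Phi$ is continuous. It is positive when $W$ is positive definite. Let $W$ maximize $\Phi$, so that $R:=R_W$ is positive definite.

Let $G$ be the $R$-orthogonal complement of $E$, with $R$-orthonormal basis $g_1,\dots,g_m$. A change of bases only multiplies $\Phi$ by a constant. Computing in $R$-orthonormal bases of $E$ and $G$, we find for any Hermitian form $\Delta$ that
\[
\frac{d}{d\theta}\Big|_{\theta=0}\log\frac{\det(R+\theta\Delta)}{\det((R+\theta\Delta)|_E)}=\sum_{i=1}^m\Delta(g_i).
\]
If $f\in F^*$ and $\|f\|\le1$, moving $W$ towards $|f|^2$ cannot increase $\Phi$. Together with $\sqrt m\,W\le R$, this gives
\[
\sum_{i=1}^m|f(g_i)|^2\le\sum_{i=1}^mW(g_i)\le\sqrt m.
\]
Applying Cauchy--Schwarz and taking the supremum over $f$, we obtain
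\begin{equation}\label{eq:G}
\|g\|^2\le\sqrt m\,R(g),\qquad g\in G.
\end{equation}

Now define $\widetilde q(e+g):=q(e)+R(g)$ for $e\in E$ and $g\in G$. This form extends $q$. It satisfies
\[
\widetilde q(e+g)\le R(e)+R(g)=R(e+g),
\]
and $R\in(s+\sqrt m)\cP(F)$. Finally, by \eqref{eq:G} and Cauchy--Schwarz,
\[
\|e+g\|^2\le\Big(s^{1/2}q(e)^{1/2}+m^{1/4}R(g)^{1/2}\Big)^2\le(s+\sqrt m)\,\widetilde q(e+g).\qedhere
\]
\end{proof}

\begin{remark}
For $E=0$ and $s=0$ the proposition says that $\cK_{\sqrt{\dim F}}(F)\ne\emptyset$, which contains John's theorem. Two ingredients are classical. The condition $q\le sQ$ is Pietsch domination, that is, a bound on a 2-summing norm, and such bounds are well known to survive extension \cite{tj}. The ratio $\Phi$ and its first-order condition come from optimal experimental design \cite{kiefer,ks}. What matters here is that $Q$ enters the maximization: this selects a complement $G$ that respects both inequalities of Definition \ref{def:K}.
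\end{remark}

The next two lemmas prepare the passage to bundles.

\begin{lemma}\label{le:count}
Subhomogeneous bundles over metrizable spaces are countably generated.
\end{lemma}

\begin{proof}
Let $\bigcup_{l\ge1}\mathcal B_l$ be a base for $X$ in which each family $\mathcal B_l$ is discrete \cite[Theorem 4.4.3]{eng}. Fix $k,l\ge1$, and consider those $U\in\mathcal B_l$ over which some $k$ continuous sections are pointwise independent. For each such $U$, choose $k$ such sections and multiply them by a continuous function whose non-vanishing set is $U$. Summing over $U$ gives $k$ continuous global sections. By \eqref{eq:spread}, a point with $\rho(x)=k$ lies in such a $U$ for some $l$, and the corresponding sections span $\cE_x$.
\end{proof}

\begin{lemma}\label{le:select}
Let $\cE\to X$ be countably generated and let $C>0$. For each $x$, let $\cK_x$ be a non-empty convex set of forms $q\le C\|\cdot\|^2$ on $\cE_x$, closed under pointwise limits.

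Suppose that for all $x\in X$, $q\in\cK_x$, $\eta>0$ and finite-dimensional $V\le\cE_x$, there is a spread of $V$ such that every $y$ near $x$ admits $q_y\in\cK_y$ with
\begin{equation}\label{eq:lsc}
|q_y(\varphi_yv)-q(v)|\le\eta\|v\|^2,\qquad v\in V.
\end{equation}
Then some choice of forms $q_x\in\cK_x$, $x\in X$, is continuous as a function on $\cE$.
\end{lemma}

\begin{proof}
Choose generating sections $s_1,s_2,\dots$, rescaled so that $\|s_i(x)\|\le2^{-i}$ everywhere. Send $q\in\cK_x$ to its Gram matrix $\big(q(s_i(x),s_j(x))\big)_{i,j}$. All these matrices lie in the compact subset of $\ell^2(\mathbb N^2)$ defined by the entrywise bounds $C2^{-i-j}$. On that subset, norm convergence is the same as entrywise convergence. Since $\cK_x$ is pointwise compact, its image is compact and convex.

Apply \eqref{eq:lsc} to $V=\operatorname{span}\{s_1(x),\dots,s_r(x)\}$, polarize, and note that $\|s_i(y)-\varphi_ys_i(x)\|\to0$ as $y\to x$. This shows that the images depend lower semicontinuously on $x$. Michael's theorem \cite[Theorem 3.2$''$]{mich} states that a lower semicontinuous map from a paracompact space to the non-empty closed convex subsets of a Banach space has a continuous selection. We obtain $q_x\in\cK_x$ such that $x\mapsto q_x(s(x))$ is continuous for every $s$ in the span of the $s_i$.

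Given $v\in\cE_x$, choose such an $s$ with $\|v-s(x)\|<\eta$. Then $\|v'-s(y)\|<\eta$ for all $v'\in\cE_y$ near $v$, so $q_y(v')^{1/2}$ is within $\eta\sqrt C$ of $q_y(s(y))^{1/2}$. Continuity on $\cE$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:john}(1)]
There are two steps.

\medskip\noindent(I) {\bf A bound for each fiber.} We construct $\sigma:X\to[0,\ell(\rho)]$ with $\sigma\ge\sqrt\rho$ such that, for every $x$,
\begin{equation}\label{eq:sigma}
\sigma(y)\ge\sigma(x)+\sqrt{\rho(y)-\rho(x)}\qquad\text{for all $y$ near $x$}.
\end{equation}
If $\rho(x)=0$, put $\sigma(x):=0$. Otherwise put
\[
\tau(x):=\max\Big\{\sum_{j\ge2}\sqrt{m_j}\ :\ c\text{ is a chain with }x\in X_c\Big\},\qquad\sigma(x):=\ell(\rho)-\tau(x).
\]
Every chain in this maximum has $m_1=\rho(x)$, so $\sigma\ge\sqrt\rho$. This also proves \eqref{eq:sigma} when $\rho(x)=0$.

Let $\rho(x)\ge1$. Only finitely many chains occur. Hence, for $y$ near $x$, we have $\rho(y)\ge\rho(x)$, and $y\in X_c$ implies $x\in\overline{X_c}$. Take a chain $c$ attaining $\tau(y)$. If $\rho(y)=\rho(x)$, then $x\in X_c$, since $X_c$ is closed in $\rho^{-1}(n_1)$. If $\rho(y)>\rho(x)$, then $x\in X_{(\rho(x),c)}$. In both cases $\tau(x)\ge\tau(y)+\sqrt{\rho(y)-\rho(x)}$, which is \eqref{eq:sigma}.

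\medskip\noindent(II) {\bf Selection.} Fix $\kappa>1$ and put $\cK_x:=\cK_{\kappa\sigma(x)}(\cE_x)$. By Proposition \ref{pr:john} there is a form $q_0\in\cK_{\sigma(x)}(\cE_x)$, so $\cK_x$ is non-empty. It suffices to check \eqref{eq:lsc} for $V=\cE_x\ne0$.

Given $q\in\cK_x$ and a small $\theta>0$, set
\[
q':=(1-\theta)q+\theta q_0,\qquad\kappa':=(1-\theta)\kappa+\theta<\kappa.
\]
Since $(1-\theta)/\kappa+\theta\ge1/\kappa'$, we have $q'\in\cK_{\kappa'\sigma(x)}(\cE_x)$. Apply \eqref{eq:spread} with $\lambda=\kappa/\kappa'$. For $y$ near $x$, it shows that $q'\circ\varphi_y^{-1}$ belongs to $\cK_{\kappa\sigma(x)}(\varphi_y\cE_x)$. By Proposition \ref{pr:john} and \eqref{eq:sigma}, this form extends to some $q_y\in\cK_y$. Then $q_y\circ\varphi_y=q'$, which gives \eqref{eq:lsc} when $\theta$ is small enough.

Lemmas \ref{le:count} and \ref{le:select} now provide a Hilbert renorming of distortion $\le\kappa\,\ell(\rho)$. Let $\kappa\to1$.
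\end{proof}

For the lower bounds, regard $\bK^n$ as the span of the first $n$ coordinate vectors in $\bK^{n'}$ whenever $n\le n'$.

\begin{definition}
A {\it tree of norms} of type $(n_1<\dots<n_k)$ is a finite rooted tree $\cT$, with its root on level 1 and all leaves on level $k$. Each vertex $t$ on level $j$ carries a norm $\|\cdot\|_t$ on $\bK^{n_j}$, extending the norm of its parent.

A {\it compatible family} assigns to each such $t$ a form $q_t$ on $\bK^{n_j}$, extending the form of its parent. We write $D(\cT)$ for the infimum of those $D$ for which some compatible family satisfies
\begin{equation}\label{eq:tree}
D^{-1}\|\cdot\|_t^2\le q_t\le D\|\cdot\|_t^2,\qquad t\in\cT.
\end{equation}
\end{definition}

\begin{proposition}\label{pr:real}
Let $\cT$ be a tree of norms of type $c=(n_1<\dots<n_k)$.
\begin{enumerate}[(1)]
\item If $c$ occurs in a bounded lower semicontinuous function $\rho:X\to\bZ_{\ge0}$, there is a bundle with rank function $\rho$ and $D(\cE)\ge D(\cT)$.
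\item If an open set $U$ meets $X^{(k-1)}$, there is a bundle over $X$ with fiber dimensions among the $n_j$ and $D(\cE|_U)\ge D(\cT)$.
\end{enumerate}
In both cases, if all norms in $\cT$ are $d$-Hilbertian, so are all fibers of $\cE$.
\end{proposition}

\begin{proof}
In case (1) put $Y_j:=X_{(n_j,\dots,n_k)}$ and $U:=X$. In case (2) put $Y_j:=X^{(k-j)}$. Either way, $Y_1$ meets $U$, and for $j<k$ every point of $Y_j$ is an accumulation point of $Y_{j+1}$.

\medskip\noindent(I) {\bf A labelled compact set.} Given $z_0\in Y_1\cap U$, we find a compact set $Z\subseteq U$ containing $z_0$ and labels $t(z)\in\cT$, $z\in Z$. The label $t(z_0)$ will be the root, and:
\begin{enumerate}[(i)]
\item points labelled on level $j$ belong to $Y_j$;
\item all points of $Z$ near $z$ are labelled by $t(z)$ or by descendants of $t(z)$;
\item for each child $t'$ of $t(z)$, the point $z$ is a limit of points labelled $t'$.
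\end{enumerate}
For $k=1$ take $Z=\{z_0\}$. For $k>1$, choose points $z_i\in Y_2\setminus\{z_0\}$ converging to $z_0$, and disjoint open balls $B_i\subseteq U\setminus\{z_0\}$ centered at them, with radii tending to 0. Assign a child of the root to each $i$, using every child infinitely often. Apply induction to $z_i$, $B_i$ and the subtree issuing from that child, obtaining $Z_i\subseteq B_i$. Then $Z:=\{z_0\}\cup\bigcup_iZ_i$ has the required properties.

In case (2), define $\rho:=n_j$ at the points of $Z$ labelled on level $j$, and $\rho:=n_k$ off $Z$. This function is lower semicontinuous by (ii). In case (1), $\rho$ takes those same values on $Z$ by (i).

\medskip\noindent(II) {\bf The bundle.} Let $n:=\max\rho$. For $z\in Z$, choose a leaf equal to or descending from $t(z)$. Let $N_z$ be the $\ell^2$-sum of its norm with the Euclidean norm on the remaining coordinates of $\bK^n$. Only finitely many norms arise in this way.

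We extend to $X$ by Dugundji's formula \cite{dug}. Take a locally finite partition of unity $(\psi_\alpha)$ on $X\setminus Z$, with $\psi_\alpha$ vanishing outside a ball $B(a_\alpha,\frac14\operatorname{dist}(a_\alpha,Z))$. Let $z_\alpha\in Z$ be a point nearest to $a_\alpha$, and set
\[
N_x^2:=\sum_\alpha\psi_\alpha(x)N_{z_\alpha}^2,\qquad x\notin Z.
\]
The norms $N_x$ are uniformly equivalent, and they vary continuously off $Z$. If $\psi_\alpha(x)\ne0$, then $\operatorname{dist}(z_\alpha,z)\le3\operatorname{dist}(x,z)$ for every $z\in Z$. By (ii), $N_x$ therefore agrees with $\|\cdot\|_{t(z)}$ on $\bK^{\rho(z)}$ for all $x$ near $z$.

Give
\[
\cE:=\{(x,v):v\in\bK^{\rho(x)}\}\subseteq X\times\bK^n
\]
the subspace topology and the norms $N_x$. The norm is continuous by the preceding paragraph, and the projection is open because $\rho$ is lower semicontinuous. So $\cE$ is a Banach bundle. The $\ell^2$-sums, averages and restrictions used above all preserve the property of being $d$-Hilbertian.

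\medskip\noindent(III) {\bf The lower bound.} Let $q$ be a Hilbert renorming of $\cE|_Z$ of distortion $\le D$. We claim that for each $z\in Z$, the subtree issuing from $t(z)$ has a compatible family satisfying \eqref{eq:tree} whose form at $t(z)$ is $q|_{\cE_z}$.

This is clear when $t(z)$ is a leaf, and we proceed by descending induction on the level. For each child $t'$ of $t(z)$, use (iii) to choose points $z_i\to z$ labelled $t'$. The families attached to the $z_i$ have a convergent subsequence. By continuity of $q$, the limiting form at $t'$ extends $q|_{\cE_z}$. Combining the limit families for the various children proves the claim. Taking $z=z_0$ gives $D\ge D(\cT)$.
\end{proof}

\begin{proposition}\label{pr:tree}
For every chain, with jumps $m_1,\dots,m_k$, there is a tree of norms of that type with
\[
D(\cT)\ge\sum_{j=1}^k\frac{m_j}{m_j+1}\sqrt{m_j}.
\]
\end{proposition}

\begin{proof}
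We construct random norms on the spaces $\bK^{n_j}$, together with vectors $v_j$ and functionals $f_j$ satisfying
\begin{equation}\label{eq:pair}
\|v_j\|\le1,\qquad\|f_j\|\le1,\qquad f_j(v_j)=0.
\end{equation}
Start with $v_0=0$ and $f_0=0$ on the zero space. At stage $j$, write $m=m_j$ and give $\bK^{n_j}=\bK^{n_{j-1}}\oplus\bK^m$ the norm
\[
\|(v,\xi)\|:=\max\big(\|v\|,\ |f_{j-1}(v)|+\|\xi\|_\infty\big),
\]
which extends the previous one. Then draw, uniformly and independently, an index $i\in\{0,\dots,m\}$ and signs $\epsilon_0,\dots,\epsilon_m$. With $e_l$ the standard basis of $\bK^m$ and $e_0^*:=0$, put
\[
\xi:=\sum_{1\le l\le m,\ l\ne i}\epsilon_le_l,\qquad\zeta:=\epsilon_0e_i^*,\qquad v_j:=(v_{j-1},\xi),\qquad f_j:=(f_{j-1},\zeta).
\]
Conditions \eqref{eq:pair} are preserved. Both $\xi$ and $\zeta$ have mean zero, and their covariance matrices are $\frac m{m+1}I$ and $\frac1{m+1}I$ respectively. The level-$j$ vertices of $\cT$ are the outcomes of the first $j-1$ draws; these determine the $j$-th norm.

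Consider a compatible family satisfying \eqref{eq:tree}. Let $q_j$ be its form at the random vertex on level $j$, and let $q_0$ be the form on the zero space. Write $q^*(f):=\sup\{|f(v)|^2:q(v)\le1\}$ for dual forms. Completing the square gives a linear map $T:\bK^m\to\bK^{n_{j-1}}$ and a positive definite form $S$ on $\bK^m$ such that
\[
q_j(v,\xi)=q_{j-1}(v+T\xi)+S(\xi),\qquad q_j^*(f,\zeta)=q_{j-1}^*(f)+S^*(\zeta-f\circ T).
\]
Neither $T$ nor $S$ depends on the $j$-th draw. Averaging over that draw therefore gives
\[
\mathbb E\,q_j(v_j)\ge q_{j-1}(v_{j-1})+\frac{m\tr S}{m+1},\qquad
\mathbb E\,q_j^*(f_j)\ge q_{j-1}^*(f_{j-1})+\frac{\tr S^{-1}}{m+1}.
\]
Since $\tr S\cdot\tr S^{-1}\ge m^2$, the two increments add up to at least $2m^{3/2}/(m+1)$. On the other hand, $q_k(v_k)\le D$ and $q_k^*(f_k)\le D$ by \eqref{eq:tree} and \eqref{eq:pair}. Taking full expectations and summing over $j$ proves the assertion.
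\end{proof}

\begin{proof}[Proof of Theorem \ref{th:john}(2) and Corollary \ref{cor:base}]
Part (2) of the theorem follows from Propositions \ref{pr:real}(1) and \ref{pr:tree}.

For the corollary, a chain $c$ of length $l$ has $X_c\subseteq X^{(l-1)}$. Chains occurring in a rank function bounded by $n$ thus have length at most $k$, and Cauchy--Schwarz gives $\ell(\rho)\le\sqrt{nk}$.

Conversely, apply Propositions \ref{pr:real}(2) and \ref{pr:tree} to the chain with $k$ jumps equal to $\lfloor n/k\rfloor\ge n/(2k)$. This gives a bundle with
\[
D(\cE)\ge\tfrac k2\sqrt{\lfloor n/k\rfloor}\ge\tfrac13\sqrt{nk}.
\]
For $k=n$ the middle term is $n/2$.
\end{proof}

\begin{example}\label{ex:cover}
An open surjection $Y\to Z$ of compact metrizable spaces, with at most $n$ points in each fiber, defines a bundle with section module $C(Y)$. Its distortion is at most $n$ by Corollary \ref{cor:base}. It can be at least $(n-1)/2$, compared with $\sqrt n$ for unbranched covers.

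To see this, vary the construction in Proposition \ref{pr:tree}. The $j$-th space is now the algebra of functions on $j$ points, with the supremum norm. One point is marked, $f_j$ is evaluation at that point, and $v_j$ vanishes there; initially $v_1=0$. To pass to the next level, split the marked point into two points with indicator functions $\chi_\pm$, and take $\chi_+-\chi_-$ as the new basis vector. Draw independent signs $\epsilon,\epsilon'$, mark the point with index $\epsilon$, and put $v_{j+1}:=v_j+\epsilon'\chi_{-\epsilon}$.

Then $f_{j+1}=(f_j,\epsilon)$, and the new coordinate of $\chi_\pm$ is $\pm\frac12$. The form $S$ is now a positive number, and the two expected increments are at least $S/4$ and $1/S$. Their sum is at least 1, so $2D(\cT)\ge n-1$.

All inclusions in this tree are unital $*$-homomorphisms. Apply Proposition \ref{pr:real}(2) over $[0,1]$ and restrict to the compact set $Z$ from its proof. The result is a continuous bundle of commutative unital $C^*$-algebras, that is, a branched cover of $Z$. By step (III) its distortion is at least $(n-1)/2$.
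\end{example}

\section{Bundles with Hilbertian fibers}\label{se:kw}

The trees of Proposition \ref{pr:tree} contain spaces that are themselves far from Euclidean. We now show that the distortion can be unbounded even when every fiber is almost Euclidean. The following statement contains Theorem \ref{thB}.

\begin{theorem}\label{th:kw}
Let $X$ be metrizable.
\begin{enumerate}[(1)]
\item If $h:=h(X)<\infty$, every countably generated bundle over $X$ with $d$-Hilbertian fibers has $D(\cE)\le d^{2h-1}$.
\item Let $0<\varepsilon\le\frac18$, let $k\ge0$, and let $U$ be an open set meeting $X^{(k)}$. There is a bundle over $X$, with non-zero $(1+3\varepsilon)$-Hilbertian fibers of dimension $<2^{k+1}$, such that
\[
D(\cE|_U)\ge(1+\varepsilon^2/7)^{k/2}.
\]
\item If $h(X)=\infty$ and $d>1$, there is a countably generated, non-unitarizable bundle over $X$ whose fibers are all $d$-isomorphic to $\ell^2$. If $X$ is separable and has no isolated points, the bundle can be chosen non-unitarizable over every non-empty open set.
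\end{enumerate}
\end{theorem}

For fixed $d>1$, the worst distortion thus grows exponentially with the height. The building block for (2) is the classical Euclidean plane in $\ell_4^3$, which is not the range of a contractive projection. Fix $0<\varepsilon\le\frac18$ and set
\[
a:=\frac1{1+\varepsilon},\qquad b:=\frac{1+3\sqrt2\,\varepsilon}{1+\varepsilon},\qquad\gamma:=1+\frac{\varepsilon^2}7.
\]
Note that $a\le1\le b$ and $\sqrt{b/a}\le1+3\varepsilon$. Euclidean norms are denoted by $|\cdot|$.

\begin{lemma}\label{le:block}
Let $F$ be $\bR^3$ with the norm
\[
\|v\|_F^2:=\frac{|v|^2+\varepsilon\sqrt2\,\|v\|_4^2}{1+\varepsilon},
\]
and let $P:=\{v:v_1+v_2+v_3=0\}$.
\begin{enumerate}[(1)]
\item On $P$ we have $\|\cdot\|_F=|\cdot|$.
\item Every unit vector $w\in F$ has a complementary plane $R_w$ such that
\[
\lambda^2+a|r|^2\le\|\lambda w+r\|_F^2\le\lambda^2+b|r|^2,\qquad\lambda\in\bR,\ r\in R_w.
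\]
\item There are unit vectors $w_1,w_2,w_3\in F$ such that, for every form $q$ on $F$ and every orthonormal basis $e,e'$ of $P$,
\[
\max_iq(w_i)\ge\gamma\,\frac{q(e)+q(e')}2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v_1+v_2+v_3=0$, then $2\sum v_i^4=(\sum v_i^2)^2$.

(2) The function $\|\cdot\|_4^2$ is convex. At $v\ne0$, its second derivative in the direction $r$ is at most
\[
6\|v\|_4^{-2}\sum v_i^2r_i^2\le6|r|^2.
\]
The corresponding second derivative of $\|\cdot\|_F^2$ thus lies between $2a|r|^2$ and $2b|r|^2$.

Let $R_w$ be the kernel of the differential of $\|\cdot\|_F^2$ at $w$; it does not contain $w$. For $\lambda\ne0$, the differential at $\lambda w$ also vanishes on $R_w$, and the segment from $\lambda w$ to $\lambda w+r$ avoids 0. Taylor's formula gives the inequalities, and the case $\lambda=0$ follows by continuity.

(3) Let $p_1,p_2,p_3\in P$ be the cyclic permutations of $(2,-1,-1)$, and let $u:=(s,s,s)$ with $s:=-\varepsilon/2$. Then $|p_i+u|^2=6+3s^2$, and
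\[
\sqrt2\,\|p_i+u\|_4^2=6\Big(1+\tfrac43s+2s^2+\tfrac16s^4\Big)^{1/2}\le6+4s+6s^2+\tfrac12s^4.
\]
The common norm $\nu:=\|p_i+u\|_F$ therefore satisfies
\[
(1+\varepsilon)\nu^2\le6(1+\varepsilon)-\tfrac54\varepsilon^2+\tfrac32\varepsilon^3+\tfrac1{32}\varepsilon^5\le6(1+\varepsilon)-\varepsilon^2.
\]
Hence $6/\nu^2\ge1+\varepsilon^2/(6(1+\varepsilon))\ge\gamma$.

Put $w_i:=(p_i+u)/\nu$. Since $\sum p_i=0$ and $\sum p_i\otimes p_i=9(e\otimes e+e'\otimes e')$, we have
\[
\frac13\sum_iq(w_i)=\frac1{\nu^2}\Big(\frac13\sum_iq(p_i)+q(u)\Big)\ge\frac6{\nu^2}\cdot\frac{q(e)+q(e')}2.\qedhere
\]
\end{proof}

We iterate part (3) to compound the gain $\gamma$. Part (2) keeps the distance to Euclidean space from compounding with it.

\begin{proposition}\label{pr:htree}
For each $k\ge0$ there is a tree of $(1+3\varepsilon)$-Hilbertian norms, with $k+1$ levels and top dimension $2^{k+1}-1$, such that $D(\cT)\ge\gamma^{k/2}$.
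\end{proposition}

\begin{proof}
We work over $\bR$ until the last step.

\medskip\noindent(I) {\bf Markings.} A {\it marking} of a normed space $E$ consists of a decomposition $E=A\oplus R$, Euclidean norms on $A$ and $R$, and an orthonormal basis of $A$, such that
\begin{equation}\label{eq:mark}
|v|^2+a|r|^2\le\|v+r\|^2\le|v|^2+b|r|^2,\qquad v\in A,\ r\in R.
\end{equation}
The members of that basis are the {\it active vectors}. They have norm 1 in $E$. A space that has a marking is $\sqrt{b/a}$-Hilbertian.

\medskip\noindent(II) {\bf One extension.} Suppose a marking of $E$ has $2p$ active vectors. Grouping them in pairs identifies $A$ with the orthogonal sum $P^{\oplus p}$, so $E$ is a linear subspace of
\[
E':=F^{\oplus p}\oplus R.
\]
For $v=(v_1,\dots,v_p,r)\in E'$, define
\[
N_-(v)^2:=\sum_{l=1}^p\|v_l\|_F^2+a|r|^2,\qquad N_+(v)^2:=\sum_{l=1}^p\|v_l\|_F^2+b|r|^2.
\]
By Lemma \ref{le:block}(1) and \eqref{eq:mark}, we have $N_-\le\|\cdot\|\le N_+$ on $E$. Consequently
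\[
\|v\|':=\inf_{e\in E}\big(\|e\|+N_+(v-e)\big)
\]
is a norm on $E'$ that extends the norm of $E$ and satisfies $N_-\le\|\cdot\|'\le N_+$.

Each tuple $(i_1,\dots,i_p)\in\{1,2,3\}^p$ gives a marking of $E'$. Its $l$-th active vector is $w_{i_l}$ in the $l$-th copy of $F$. Its second summand is the orthogonal sum of $R$ and the planes $R_{w_{i_l}}$. Condition \eqref{eq:mark} holds, with the same constants $a$ and $b$, by Lemma \ref{le:block}(2).

\medskip\noindent(III) {\bf The tree.} Each vertex carries a normed space and a finite list of markings. The root is $\ell_2^{2^k}$, with the single marking given by its standard basis and $R=0$. A vertex on level $\le k$ has one child for each marking in its list. That child carries the space $E'$ of (II), with the $3^p$ markings just described.

At each step the number of active vectors is halved, and the dimension increases by the new number of active vectors. The top dimension is thus $2^k+2^{k-1}+\dots+1$. Choosing bases successively makes this a tree of norms.

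Consider a compatible family satisfying \eqref{eq:tree}. At the root, the mean of the form over the active vectors is at least $1/D$. Suppose that a vertex $t$ has a marking for which this mean is $\mu$, and let $t'$ be the corresponding child. Apply Lemma \ref{le:block}(3) to $q_{t'}$ on each copy of $F$. This gives a marking of $t'$ for which the mean of $q_{t'}$ is at least $\gamma\mu$.

After $k$ steps we reach a unit vector on which the form is at least $\gamma^k/D$. It is also at most $D$, so $D\ge\gamma^{k/2}$.

\medskip\noindent(IV) {\bf Complex scalars.} Complexify each space by
\[
\|v+iw\|^2:=\frac1\pi\int_0^{2\pi}\|v\cos\theta+w\sin\theta\|^2\,d\theta.
\]
This complex norm extends the real one. The construction preserves isometric inclusions and inequalities between norms, and it takes Euclidean norms to Hilbert norms. So we obtain a tree of $(1+3\varepsilon)$-Hilbertian complex spaces. A compatible family on it restricts to one on the real tree with the same bounds.
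\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kw}]
(1) Define $j(x)\in\{1,\dots,h\}$ by the condition $x\in X^{(h-j(x))}\setminus X^{(h-j(x)+1)}$. Then $j(y)>j(x)$ for all $y\ne x$ near $x$. Fix $\kappa>1$, put $D_j:=\kappa^jd^{2j-1}$, and let $\cK_x$ be the set of forms on $\cE_x$ with
\[
D_{j(x)}^{-1}\|\cdot\|^2\le q\le D_{j(x)}\|\cdot\|^2.
\]
This set is non-empty, convex and pointwise closed.

To verify \eqref{eq:lsc}, let $q\in\cK_x$, write $j=j(x)$, and take a spread of a finite-dimensional $V\le\cE_x$. By \eqref{eq:spread}, for $y\ne x$ near $x$ the form $q':=q\circ\varphi_y^{-1}$ on $\varphi_yV$ has distortion $\le\kappa D_j$. Choose a form $G$ of distortion $\le d$ on $\cE_y$, and let $\Pi$ be the $G$-orthogonal projection onto $\varphi_yV$. The form
\[
q_y(v):=q'(\Pi v)+G(v-\Pi v)
\]
extends $q'$ and lies between $(\kappa D_jd)^{-1}G$ and $\kappa D_jd\,G$. Its distortion is therefore at most $\kappa D_jd^2=D_{j+1}$, so $q_y\in\cK_y$. Lemma \ref{le:select} gives $D(\cE)\le\kappa^hd^{2h-1}$. Let $\kappa\to1$.

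(2) Apply Proposition \ref{pr:real}(2) to the tree of Proposition \ref{pr:htree}.

(3) Choose $\varepsilon\le\frac18$ with $1+3\varepsilon\le d$. For every $k\ge0$, let $\cE^k$ be the bundle from (2) with $U=X$. Let $\cE_x$ be the $\ell^2$-sum of the spaces $\cE^k_x$. Finite sums of continuous sections of the $\cE^k$ have continuous norms, and their values are dense in each $\cE_x$. By \cite[\S II.13.18]{fd}, there is a unique Banach-bundle topology on $\cE$ for which they are continuous.

This bundle is countably generated by Lemma \ref{le:count}. Its fibers are separable, infinite-dimensional and $d$-Hilbertian. A Hilbert renorming of $\cE$ restricts to one of each $\cE^k$, so $D(\cE)\ge\gamma^{k/2}$ for all $k$.

If $X$ is separable and has no isolated points, then $X^{(k)}=X$ for every $k$. In that case, take the sum over all pairs $(k,U)$, with $U$ running through a countable base of non-empty open sets.
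\end{proof}

\begin{remarks}
\begin{enumerate}[(1),wide]
\item A fiberwise linear homeomorphism between Banach bundles is locally bounded, by continuity along the zero section. The bundle over $[0,1]$ in Theorem \ref{thB} is therefore not isomorphic to a Hilbert bundle over any subinterval, even if no bounds are imposed on the isomorphism.

\item By Dixmier and Douady \cite{dd}, a countably generated bundle over $[0,1]$ whose fibers are {\it isometric} to $\ell^2$ is trivial. Theorem \ref{thB} shows that this result is unstable: if the fibers are only $(1+\varepsilon)$-isomorphic to $\ell^2$, the bundle need not be locally isomorphic to a trivial one anywhere.

\item The proof of Theorem \ref{th:john}(1) works for any countably generated subhomogeneous bundle over a paracompact Hausdorff space. Beyond paracompactness, metrizability was needed only for Lemma \ref{le:count}.

\item Two finer questions remain open. The optimal bound for rank $\le n$ lies between $n/2$ and $n$, and we have not found its exact value. For $d$-Hilbertian fibers with fixed $d>1$, Theorem \ref{th:kw}(2) shows that the worst distortion grows at least like a positive power of the rank, but we do not know the optimal exponent.
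\end{enumerate}
\end{remarks}

\end{document}
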